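\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,times,hyperref,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\hypersetup{colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue}

\title[Three Connectivity Gaps]{Three Connectivity Gaps From One Pair
  of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin and Long proved that two matroids with the same configuration,
  and hence with the same $\mathcal{G}$-invariant and Tutte
  polynomial, can be arbitrarily far apart in Tutte connectivity, in
  vertical connectivity, or in branch-width, even when both are
  transversal positroids.  We give a short proof in which all three
  gaps come from one inequality for the connectivity function.  The
  proof gives slightly more: a single pair of self-dual transversal
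  positroids has the three gaps simultaneously.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The Tutte polynomial of a matroid records how many subsets there are
of each size and rank, and Derksen's $\mathcal{G}$-invariant
\cite{Derksen} refines that information.  Both can be recovered from a
small amount of data about the \emph{cyclic flats}, which are the
flats $F$ for which $r(F-e)=r(F)$ for all $e\in F$.  For a matroid
without coloops, label each member of the lattice of cyclic flats by
its size and rank, and then forget the underlying sets.  The labeled
lattice that remains is the \emph{configuration}.  It determines the
Tutte polynomial, by a theorem of Eberhardt \cite{Eberhardt}, and the
$\mathcal{G}$-invariant, by a theorem of Bonin and Kung \cite{BK}.
Bonin and de Mier \cite{BdM} give a general method for producing
non-isomorphic matroids that share a configuration.

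Bonin and Long \cite[Theorems 4.2, 5.2, and 6.2]{BL} showed that the
configuration does not determine Tutte connectivity, vertical
connectivity, or branch-width, even up to an additive constant.  Their
examples are transversal positroids, and those for the first two
invariants are self-dual.  Their proof, which is the only earlier one
that we know of, develops the theory of an operation called
$t$-expansion that multiplies the size and rank of every cyclic flat
by $t$.  They find its effect on Tutte connectivity by rearranging
separations, and on vertical connectivity by a further exchange
argument and induction, and they apply these results to a pair of
six-element matroids.  For branch-width they expand a different pair,
on nine elements, and get lower bounds from tangles.

We prove all three results at once by a direct computation.  Our
matroids $M_t$ and $N_t$ are the $t$-expansions of the six-element
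pair in \cite[Figure 1]{BL}, so the examples are due to Bonin and
Long, but we use no facts about $t$-expansion.  What is new is the
following observation.  The complements of the two nonempty proper
cyclic flats of $N_t$ are bases, and this forces the connectivity
function to satisfy
$$\lambda_{N_t}(X)\geq\min\{|X|,\,|E(N_t)-X|,\,2t\}.$$
It follows that all three invariants of $N_t$ exceed $2t$.  In $M_t$
the two flats are complementary, and the separation that they form
makes all three invariants smaller.  In particular, branch-width needs
no second pair of examples, and its gap also occurs among self-dual
matroids.  The full statement is Theorem \ref{thm:main}.

We quote two general results: the defect form of Hall's theorem, and a
characterization of positroids that serves only to check that the
examples are positroids.  We do not reprove the results in \cite{BL}
on the $t$-expansion of an arbitrary matroid, which our argument
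bypasses.

Section \ref{section:background} fixes the definitions and states the
tools.  Section \ref{section:pair} presents the two matroids and
proves the inequality above.  Sections \ref{section:tutte},
\ref{section:vertical}, and \ref{section:branch} deduce the three
gaps.

Our matroid terminology is that of Oxley \cite{Oxley}.  We write
$[a,b]$ for $\{a,a+1,\ldots,b\}$ and $\overline{X}$ for the complement
of $X$ in the ground set.  The positive integers are denoted by
$\mathbb{N}$.

\section{Background}\label{section:background}

\subsection{Tutte connectivity and vertical connectivity}

The \emph{connectivity function} of a matroid $M$ is
$$\lambda_M(X)=r(X)+r(\overline{X})-r(M).$$
Clearly $\lambda_M(X)\leq r(X)\leq |X|$.  Suppose that
$\lambda_M(X)<k$, where $k\in\mathbb{N}$.  The pair $(X,\overline{X})$
is a \emph{$k$-separation} if both of its sets have size at least $k$,
and a \emph{vertical $k$-separation} if both have rank at least $k$.
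The \emph{Tutte connectivity} $\tau(M)$ is the least $k$ for which a
$k$-separation exists, or $\infty$ if there is no such $k$.  The
\emph{vertical connectivity} $\kappa(M)$ is the least $k$ for which a
vertical $k$-separation exists, or $r(M)$ if there is no such $k$.

\subsection{Branch-width}

A \emph{branch-decomposition} of $M$ is a tree, with all degrees $1$
or $3$, in which the elements of $E(M)$ label distinct leaves.
Removing an edge splits the labels into two sets, $X$ and
$\overline{X}$, which we call the \emph{sides} of that edge.  The
\emph{width} of the edge is $\lambda_M(X)+1$.  The \emph{branch-width}
$bw(M)$ is the least $w$ such that, in some branch-decomposition,
every edge has width at most $w$.  The next lemma is standard (see
\cite[Section 14.2]{Oxley}); we include the usual proof.

\begin{lemma}\label{lem:third}
  If $|E(M)|=3m$ with $m\in\mathbb{N}$, then every
  branch-decomposition of $M$ has an edge whose sides both have size
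  at least $m$.
\end{lemma}

\begin{proof}
  If not, then each edge has exactly one side of size less than $m$.
  Direct the edge away from that side.  A tree has fewer edges than
  vertices, so some vertex $v$ has no outgoing edge.  Counting labels
  gives $3m\leq 3(m-1)$ if $v$ has degree $3$, and $3m\leq (m-1)+1$ if
  $v$ is a leaf.  Both inequalities are false.
\end{proof}

\subsection{Positroids}

A matroid is a \emph{positroid} if it is represented by a real matrix
of full row rank whose maximal minors are all nonnegative
\cite{Postnikov}.  Lam and Postnikov \cite[Corollary 9.4]{LP} showed
that these are exactly the base-sortable matroids of Blum \cite{Blum};
see also \cite[Theorem 8.10]{Lam}.  We use the following direction of
that equivalence.

\begin{thm}\label{thm:sort}
  Let $M$ be a matroid of rank $k$ on a linearly ordered set.  Suppose
  that whenever $x_1\leq x_2\leq\cdots\leq x_{2k}$ lists the multiset
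  union of two bases, both $\{x_1,x_3,\ldots,x_{2k-1}\}$ and
  $\{x_2,x_4,\ldots,x_{2k}\}$ are bases.  Then $M$ is a positroid.
\end{thm}

\subsection{Transversal matroids}

The partial transversals of a finite family of subsets of a finite set
$E$ are the independent sets of a \emph{transversal matroid} on $E$,
and the family is a \emph{presentation} of that matroid.  Let $\nu(Y)$
be the number of members of the family, counted with multiplicity,
that meet $Y$.  By Ore's defect form of Hall's theorem \cite{Ore}, the
rank function is
\begin{equation}\label{eq:ore}
  r(X)=\min\{\nu(Y)+|X-Y|\,:\,Y\subseteq X\}.
\end{equation}

\section{The matroids $M_t$ and $N_t$}\label{section:pair}

The two matroids differ only in the position of one interval; see
Figure \ref{fig:pair}.  Their presentations are of the kind described
after \cite[Corollary 3.12]{BL}.

\begin{dfn}\label{def:pair}
  Fix $t\in\mathbb{N}$.  Let $E=[1,6t]$ and $A=[1,3t]$, and let $B$ be
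  either $[3t+1,6t]$ or $[2t+1,5t]$.  Let $Q$ be the transversal
  matroid on $E$ presented by $t$ copies of each of $E$,
  $\overline{A}$, and $\overline{B}$.  We denote $Q$ by $M_t$ for the
  first choice of $B$, and by $N_t$ for the second.
\end{dfn}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.6]
    \draw (0,0) grid (6,1);
    \draw[very thick] (0,1.3)--(3,1.3) node[midway,above] {$A$};
    \draw[very thick] (3,-0.3)--(6,-0.3) node[midway,below] {$B$};
    \node at (3,-1.8) {$M_t$};

    \draw (8,0) grid (14,1);
    \draw[very thick] (8,1.3)--(11,1.3) node[midway,above] {$A$};
    \draw[very thick] (10,-0.3)--(13,-0.3) node[midway,below] {$B$};
    \node at (11,-1.8) {$N_t$};
  \end{tikzpicture}
  \caption{The intervals $A$ and $B$.  Each square stands for $t$
    consecutive elements of $E$.}
  \label{fig:pair}
\end{figure}

Thus $|A|=|B|=3t$, while $|A\cap B|$ is $0$ for $M_t$ and $t$ for
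$N_t$.  Statements about $Q$ apply to both matroids.  We begin with
the rank function, which has the form that B\'erczi, Kir\'aly,
Schwarcz, Yamaguchi, and Yokoi \cite{split} found for all elementary
split matroids.

\begin{lemma}\label{lem:rank}
  The rank of a set $X$ in $Q$ is
  \begin{equation}\label{eq:rank}
    r(X)=\min\{|X|,\ 3t,\ 2t+|X-A|,\ 2t+|X-B|\}.
  \end{equation}
  Hence the bases of $Q$ are the $3t$-element sets that meet each of
  $A$ and $B$ in at most $2t$ elements.
\end{lemma}

\begin{proof}
  Taking $Y$ to be $\emptyset$, $X$, $X\cap A$, and $X\cap B$ in
  Equation (\ref{eq:ore}) shows that $r(X)$ is at most each of the
  four terms.  For the reverse inequality, let $Y\subseteq X$.  If
  $Y\subseteq A\cap B$, then $|Y|\leq t$, so the copies of $E$ give
  $\nu(Y)\geq|Y|$, and so $\nu(Y)+|X-Y|\geq|X|$.  If $Y\subseteq Z$
  for exactly one $Z\in\{A,B\}$, then $\nu(Y)=2t$ and
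  $|X-Y|\geq|X-Z|$.  In the remaining case, $\nu(Y)=3t$.
\end{proof}

The next two lemmas supply the structural properties that we need.

\begin{lemma}\label{lem:config}
  The cyclic flats of $Q$ are $\emptyset$, $A$, $B$, and $E$, with
  ranks $0$, $2t$, $2t$, and $3t$.  Thus, $M_t$ and $N_t$ have no
  coloops and have the same configuration.
\end{lemma}

\begin{proof}
  Equation (\ref{eq:rank}) gives $r(\{e\})=1$ and $r(E-e)=r(E)=3t$ for
  all $e\in E$.  For $Z\in\{A,B\}$, it gives $r(Z-e)=r(Z)=2t$ if
  $e\in Z$, and $r(Z\cup e)=2t+1$ if $e\notin Z$.  So the four sets
  are cyclic flats with the stated ranks.

  Let $F$ be a nonempty proper cyclic flat.  Then $r(F)<|F|$ and
  $r(F)<3t$, so $r(F)=2t+|F-Z|$ for some $Z\in\{A,B\}$.  By Equation
  (\ref{eq:rank}), removing an element of $F-Z$ would lower the rank
  of $F$, so $F\subseteq Z$.  Now $r(F)=2t=r(Z)$ and $F$ is a flat, so
  $F=Z$.
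\end{proof}

\begin{lemma}\label{lem:classes}
  The matroid $Q$ is self-dual and is a positroid.
\end{lemma}

\begin{proof}
  The sets $A\cap B$ and $\overline{A}\cap\overline{B}$ have the same
  size.  Let $\phi$ be an involution of $E$ that exchanges them and
  fixes all other elements, so $\phi(\overline{A})=B$ and
  $\phi(\overline{B})=A$.  If $|X|=3t$, then
  $$|\overline{X}\cap A|=3t-|X\cap A|=|X\cap\overline{A}|
  =|\phi(X)\cap B|,$$ and likewise
  $|\overline{X}\cap B|=|\phi(X)\cap A|$.  By Lemma \ref{lem:rank},
  $\overline{X}$ is a basis if and only if $\phi(X)$ is, so $\phi$ is
  an isomorphism from $Q^*$ to $Q$.

  For the second assertion we use the familiar fact that sorting
  respects bounds on intervals (compare \cite[Section 4]{LPalcove}).
  List the multiset union of two bases in order.  No element appears
  more than twice, so the odd positions hold $3t$ distinct elements,
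  as do the even positions.  The terms that lie in the interval $A$
  are consecutive and number at most $4t$, so at most $2t$ of them are
  in positions of either parity.  The same holds for $B$.  Thus both
  sets are bases, and Theorem \ref{thm:sort} applies.
\end{proof}

We come to the inequality from which all three lower bounds follow.

\begin{lemma}\label{lem:key}
  For all $X\subseteq E$, we have
  $\lambda_{N_t}(X)\geq\min\{|X|,|\overline{X}|,2t\}$.
\end{lemma}

\begin{proof}
  In $N_t$ we have $|A-B|=|B-A|=2t$, so $\overline{A}$ and
  $\overline{B}$ are bases by Lemma \ref{lem:rank}.  Suppose that
  $r(X)=2t+|X-Z|$ for some $Z\in\{A,B\}$.  The subset $\overline{X}-Z$
  of $\overline{Z}$ is independent, so
  $$r(X)+r(\overline{X})\geq 2t+|X-Z|+|\overline{X}-Z|
  =2t+|\overline{Z}|=5t,$$ that is, $\lambda_{N_t}(X)\geq 2t$.  The
  same argument applies with $X$ and $\overline{X}$ exchanged.  By
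  Equation (\ref{eq:rank}), the only other possibility is that
  $r(X)=\min\{|X|,3t\}$ and
  $r(\overline{X})=\min\{|\overline{X}|,3t\}$.  Since
  $|X|+|\overline{X}|=6t$, this gives
  $\lambda_{N_t}(X)=\min\{|X|,|\overline{X}|\}$.
\end{proof}

The upper bounds will come from the pair $(A,\overline{A})$.  Since
$\overline{A}$ is $B$ in $M_t$ and is a basis in $N_t$,
\begin{equation}\label{eq:lambdaA}
  \lambda_{M_t}(A)=t\qquad\text{and}\qquad\lambda_{N_t}(A)=2t.
\end{equation}

\section{Tutte connectivity}\label{section:tutte}

The first gap can now be read off from the definition of a separation.

\begin{thm}\label{thm:tutte}
  For all $t\in\mathbb{N}$, we have $\tau(M_t)\leq t+1$ and
  $\tau(N_t)=2t+1$.
\end{thm}

\begin{proof}
  Since $|A|=|\overline{A}|=3t\geq 2t+1$, Equation (\ref{eq:lambdaA})
  shows that $(A,\overline{A})$ is a $(t+1)$-separation of $M_t$ and a
  $(2t+1)$-separation of $N_t$.  If $k\leq 2t$ and both $X$ and
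  $\overline{X}$ have size at least $k$, then $\lambda_{N_t}(X)\geq k$
  by Lemma \ref{lem:key}.  So $N_t$ has no $k$-separation with
  $k\leq 2t$.
\end{proof}

\section{Vertical connectivity}\label{section:vertical}

The same bounds carry over to vertical separations.

\begin{thm}\label{thm:vertical}
  For all $t\in\mathbb{N}$, we have $\kappa(M_t)\leq t+1$ and
  $\kappa(N_t)\geq 2t+1$.
\end{thm}

\begin{proof}
  In $M_t$, both $A$ and $\overline{A}$ have rank $2t\geq t+1$, so the
  $(t+1)$-separation $(A,\overline{A})$ is vertical.  Every vertical
  $k$-separation is a $k$-separation, so
  $\kappa(N_t)\geq\min\{\tau(N_t),r(N_t)\}=2t+1$.
\end{proof}

\section{Branch-width}\label{section:branch}

Every branch-decomposition has an edge with at least a third of the
elements on each side.  In $N_t$ all such edges are wide, whereas in
$M_t$ we can cut between $A$ and $B$ and then work with quarters of
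the ground set.

\begin{thm}\label{thm:branch}
  For all even $t\in\mathbb{N}$, we have $bw(M_t)\leq 3t/2+1$ and
  $bw(N_t)\geq 2t+1$.
\end{thm}

\begin{proof}
  By Lemma \ref{lem:third}, each branch-decomposition of $N_t$ has an
  edge whose sides both have size at least $2t$.  By Lemma
  \ref{lem:key}, that edge has width at least $2t+1$.

  In $M_t$, the sets $A$ and $B$ partition $E$.  Split each into two
  blocks of size $3t/2$, and for each of the four blocks take a rooted
  binary tree whose leaves are labeled by that block.  Join the two
  roots for $A$ to a new vertex $a$, join the two roots for $B$ to a
  new vertex $b$, and join $a$ to $b$.  In the resulting
  branch-decomposition, the edge $ab$ has width $t+1$ by Equation
  (\ref{eq:lambdaA}).  Every other edge has a side $X$ that lies in a
  single block, so its width is at most $|X|+1\leq 3t/2+1$.
\end{proof}

Combining these results gives the following theorem, which contains
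Theorems 4.2, 5.2, and 6.2 of \cite{BL}.

\begin{thm}\label{thm:main}
  For every $n\in\mathbb{N}$, there are self-dual transversal
  positroids $M$ and $N$ on $12n$ elements, without coloops and with
  the same configuration, such that
  $$\tau(N)-\tau(M)\geq 2n,\qquad \kappa(N)-\kappa(M)\geq 2n,\qquad
  bw(N)-bw(M)\geq n.$$
\end{thm}

\begin{proof}
  Take $M=M_{2n}$ and $N=N_{2n}$.  They are transversal by definition,
  and Lemmas \ref{lem:config} and \ref{lem:classes} give their other
  structural properties.  The inequalities follow from Theorems
  \ref{thm:tutte}, \ref{thm:vertical}, and \ref{thm:branch}.
\end{proof}

\end{document}
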